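# Real polynomial Hurwitz numbers as mapping degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Itenberg and Zvonkine proved that a signed count of real normalized polynomials with prescribed ramification over real branch points is independent of the positions of these points. We give a short proof of their theorem. The polynomials form a fiber of an explicit proper map from $\mathbb R^{kn}$ to itself, and the Jacobian along this fiber is a constant times a product of resultants. The sign of this product is the Itenberg–Zvonkine sign, so the count is the degree of the map, suitably oriented. The argument also covers complex conjugate branch points.

## 1. Introduction

### 1.1. Counting real polynomials

Let $P\in\mathbb C[z]$ have degree $n$. The *ramification order* $e(x)$ of $P$ at $x\in\mathbb C$ is the multiplicity of $x$ as a root of $P-P(x)$. The orders at the points of $P^{-1}(w)$ form a partition of $n$, the *ramification type* of $w$. We call $w$ a *branch point* if one of these orders exceeds $1$. A monic polynomial of degree $n$ with no term in $z^{n-1}$ is called *normalized*.

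The number of complex normalized polynomials with given branch points and ramification types depends on the types alone, and is known explicitly [GJ, LZ]. The number of real ones can change when two real branch points pass each other. Itenberg and Zvonkine [IZ] found signs that make the real count invariant.

Their proof encodes polynomials by dessins using the Riemann existence theorem. It then reduces the exchange of two adjacent branch points to an identity for black and white plane trees, and proves this identity by several cancellations and a cut-and-paste bijection. El Hilany and Rau [ER] adapted the method to rational functions with one finite simple pole, and Ding [Di] used the theorem to obtain signed counts of real coverings. We know of no earlier proof other than the original one.

### 1.2. The invariance theorem

**Definition 1.1** ([IZ]). Let $P$ be a real normalized polynomial. Two real numbers $x<y$ form a *disorder* if $P(x)=P(y)$ and $e(x)>e(y)$. The *sign* $\varepsilon(P)$ is $+1$ if the number of disorders is even, and $-1$ if it is odd.

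Throughout the paper we fix integers $1\le k<n$ and partitions $\Lambda_1,\dots,\Lambda_k$ of $n$, whose numbers of parts $l_1,\dots,l_k$ satisfy

$$\sum_{i=1}^k (n-l_i)=n-1. \tag{1}$$

For a tuple $w=(w_1,\dots,w_k)$ of pairwise distinct numbers, let $S(w)$ be the set of real normalized polynomials of degree $n$ for which each $w_i$ has ramification type $\Lambda_i$. By (1), such polynomials have no other branch points.

**Theorem 1** (the invariance theorem, [IZ, Theorem 1]). *The sum*

$$\sum_{P\in S(w)}\varepsilon(P)$$

*is the same for all tuples $w$ of pairwise distinct real numbers, whatever their order on the real line.*

This sum is called the *$s$-number* of $\Lambda_1,\dots,\Lambda_k$.

### 1.3. The $s$-number as a degree

Our proof is modeled on the following reading of [IZ, Example 1.4].

**Example 1.2.** For $\Lambda_1=(2,2)$ and $\Lambda_2=(2,1,1)$, the set $S(w)$ consists of the polynomials $P=(z^2+v)^2+w_1$ with $v\in\mathbb R$ and $v^2=w_2-w_1$. Since $P-w_2=z^2(z^2+2v)$, we have $\varepsilon(P)=\operatorname{sgn}(2v)$. The $s$-number is therefore the degree of the map $v\mapsto v^2$, namely $0$.

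We construct such a map for arbitrary partitions. Besides Sylvester's determinant for the resultant, the only result we quote is the following.

**Degree of a proper map** (see [BT, §4]). *Let $\Phi:\mathbb R^N\to\mathbb R^N$ be smooth and proper. Then the finite sum*

$$\deg\Phi=\sum_{\xi\in\Phi^{-1}(\eta)}\operatorname{sgn}\det d\Phi(\xi)$$

*is the same for all regular values $\eta$, including those with empty preimage.*

Several of the ingredients have a history. Mapping degrees were used to count real solutions by Eremenko and Gabrielov [EG] and by Soprunova and Sottile [SS]. Our equations are a form of the "differentiation trick" used to compute Belyi maps, see [SV, §2]. Deducing properness from weighted homogeneity is standard for the Lyashko–Looijenga map [Lo, LZ]. Dougherty and McCammond [DM] factored the Jacobian of a related map, from critical points to critical values. What we add is the choice of the map and the identification of its Jacobian sign with $\varepsilon(P)$.

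**Plan of the paper.** In Section 2 we express $\varepsilon(P)$ through resultants. In Section 3 we define the map, describe its fibers and show that it is proper. In Section 4 we compute its Jacobian and obtain Theorem 1. Section 5, which is not needed for that theorem, treats non-real branch points. We do not revisit the results of [IZ] on generating series.

## 2. Signs and resultants

Let $V_r$ be the space of real polynomials of degree less than $r$, with $V_0=0$. Determinants are taken in monomial bases, ordered once and for all. The symbol $\pm$ always denotes a sign that depends only on the degrees involved and on these orderings.

For monic polynomials $U$ and $W$, put $\operatorname{Res}(U,W)=\prod(x-y)$, where $x$ and $y$ run over the complex roots of $U$ and $W$ respectively, with multiplicities.

Let $m_{ij}$ be the number of parts of $\Lambda_i$ equal to $j$. For $P\in S(w)$, define

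$$Q_{ij}=\prod_{P(x)=w_i,\ e(x)=j}(z-x), \tag{2}$$

a monic polynomial of degree $m_{ij}$, and set

$$\rho(P)=\prod_i\prod_{j>j'}\operatorname{Res}(Q_{ij},Q_{ij'}).$$

**Lemma 2.1.** *The number $\rho(P)$ is real and nonzero, and its sign is $\varepsilon(P)$.*

**Proof.** It is the product of $x-y$ over all $(x,y)\in\mathbb C^2$ with $P(x)=P(y)$ and $e(x)>e(y)$. A pair outside $\mathbb R^2$ and its conjugate together contribute $|x-y|^2>0$. A real pair contributes a nonzero factor, which is negative exactly when the pair is a disorder. ◇

We also recall a classical fact.

**Lemma 2.2.** *On monic polynomials of fixed degrees, the multiplication map $(U_1,\dots,U_r)\mapsto U_1\cdots U_r$ has Jacobian $\pm\prod_{j>j'}\operatorname{Res}(U_j,U_{j'})$.*

**Proof.** For $r=2$, the matrix of the differential $(\dot U_1,\dot U_2)\mapsto \dot U_1U_2+U_1\dot U_2$ is the Sylvester matrix. The general case follows by induction, using the chain rule and the multiplicativity of the resultant in each argument. ◇

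## 3. A proper map

We now treat the $Q_{ij}$ as independent unknowns. Let $X$ be the space of all tuples $\xi=(P,(Q_{ij}))$, where $P$ is any real normalized polynomial of degree $n$ and each $Q_{ij}$ is any real monic polynomial of degree $m_{ij}$. By (1), there are $n-1+\sum l_i=kn$ free coefficients, and they identify $X$ with $\mathbb R^{kn}$. Put

$$F_i=\prod_j Q_{ij}^{\,j},\qquad R_i=\prod_j Q_{ij},\qquad D_i=\prod_j Q_{ij}^{\,j-1},\qquad D=D_1\cdots D_k.$$

These polynomials are monic of degrees $n$, $l_i$, $n-l_i$ and $n-1$, respectively. Note that $F_i=D_iR_i$ and that $D_i$ divides $F_i'$.

**Definition 3.1.** Let $Y=V_{n-1}\oplus\bigoplus_i V_{l_i-1}\oplus\mathbb R^k$, which also has dimension $kn$. Define $\Phi:X\to Y$ by $\Phi(\xi)=(A,(B_i),(c_i))$, where

$$A=P'-nD,\qquad B_i=\frac{nD-F_i'}{D_i},\qquad c_i=P(0)-F_i(0).$$

The terms $nz^{n-1}$ cancel in $P'-nD$ and in $nD-F_i'$, so $\Phi$ does take values in $Y$. The division by the monic polynomial $D_i$ is exact, so $\Phi$ is a polynomial map. Everywhere on $X$ we have

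$$(P-F_i)'=A+D_iB_i,\qquad (P-F_i)(0)=c_i. \tag{3}$$

Hence, for every $w\in\mathbb R^k$,

$$\Phi(\xi)=(0,0,w)\quad\Longleftrightarrow\quad P'=nD\ \text{ and }\ P-w_i=F_i\ \text{ for all } i. \tag{4}$$

**Lemma 3.2.** *If the $w_i$ are pairwise distinct, then $\xi\mapsto P$ is a bijection from $\Phi^{-1}(0,0,w)$ to $S(w)$, with inverse given by (2).*

**Proof.** Let $\xi$ satisfy (4), and let $x$ be a complex root of $F_i=P-w_i$. For $h\ne i$, the polynomial $D_h$ divides $P-w_h$, so $D_h(x)\neq0$. Therefore

$$\operatorname{ord}_x D_i=\operatorname{ord}_x P'=\operatorname{ord}_x F_i-1,$$

which means that $x$ is a simple root of $R_i$. Thus exactly one $Q_{ij}$ vanishes at $x$, it vanishes simply, and $e(x)=j$. So (2) holds and $P\in S(w)$.

Conversely, let $P\in S(w)$. The polynomials (2) are real and give $F_i=P-w_i$. The $D_i$ are pairwise coprime divisors of $P'$ of total degree $n-1$, so $P'=nD$. ◇

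**Lemma 3.3.** *The map $\Phi$ is proper.*

**Proof.** Suppose first that $\Phi(\xi)=0$. By (4), every root of $P'$ is a root of some $D_i$, hence of $F_i=P$. If $P$ has $p$ distinct complex roots, they account for $n-p$ roots of $P'$ counted with multiplicity, so $p=1$. As $P$ is normalized, we get $P=z^n$ and $Q_{ij}=z^{m_{ij}}$, that is, $\xi=0$. Consequently $|\Phi|$ has a positive minimum $\mu$ on the unit sphere of $X$.

Let $t>0$ act on $X$ by $U(z)\mapsto t^rU(z/t)$, with $r=n$ for $P$ and $r=m_{ij}$ for $Q_{ij}$. Then $A$, $B_i$ and $c_i$ transform by the same rule, with $r=n-1$, $l_i-1$ and $n$, respectively. Thus each coordinate of $\xi$ and of $\Phi(\xi)$ is multiplied by one of $t,t^2,\dots,t^n$.

Any $\xi$ with $|\xi|\ge1$ is obtained from a unit vector by the action of some $t\ge1$. Then $|\xi|\le t^n$, and so

$$|\Phi(\xi)|\ge \mu t\ge\mu|\xi|^{1/n}.$$

Hence preimages of bounded sets are bounded. ◇

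## 4. Proof of the invariance theorem

**Proposition 4.1.** *There is a constant $\kappa\ne0$, independent of $w$ and $\xi$, such that*

$$\det d\Phi(\xi)=\kappa\,\rho(P)$$

*whenever $\Phi(\xi)=(0,0,w)$ and the $w_i$ are pairwise distinct.*

**Proof.** We compute in two ways the Jacobian at $\xi$ of the map

$$\Psi=(P-F_1,\dots,P-F_k):X\to (V_n)^k.$$

Both computations involve the following linear map between spaces of dimension $kn$:

$$L:V_{n-1}\oplus\bigoplus_i V_{l_i}\to (V_n)^k,\qquad L\bigl(a,(b_i)\bigr)=(a+D_ib_i)_i.$$

The $D_i$ are pairwise coprime, since $D_i$ divides $P-w_i$. So if $(a,(b_i))$ is in the kernel of $L$, then $D$ divides $a$. As $\deg D=n-1$, this forces $a=0$, and then all $b_i=0$. Thus $L$ is invertible.

The map $L$ restricts to

$$L_0:V_{n-1}\oplus\bigoplus_i V_{l_i-1}\to (V_{n-1})^k.$$

The coefficient of $z^{n-1}$ in $a+D_ib_i$ equals the coefficient of $z^{l_i-1}$ in $b_i$. So, after reordering the bases, $L$ is block triangular with diagonal blocks $L_0$ and the $k\times k$ identity. Therefore

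$$\det L_0=\pm\det L\neq0. \tag{5}$$

Below, a dot denotes the derivative at $\xi$ along a tangent vector to $X$.

*First computation.* We have $\dot P\in V_{n-1}$, and the Leibniz rule gives

$$\dot\Psi_i=\dot P+D_ib_i,\qquad\text{where}\quad b_i=-\sum_j j\,\dot Q_{ij}\,\frac{R_i}{Q_{ij}}\in V_{l_i}.$$

The map $(\dot Q_{ij})_j\mapsto b_i$ is the scaling $\dot Q_{ij}\mapsto -j\dot Q_{ij}$ followed by the differential of the multiplication $(Q_{ij})_j\mapsto R_i$. By Lemmas 2.2 and 3.2,

$$\det d\Psi=\pm\det L\cdot\rho(P)\prod_{i,j}j^{m_{ij}}. \tag{6}$$

*Second computation.* Since $B_i=0$ at $\xi$, differentiating (3) gives

$$(\dot\Psi_i)'=\dot A+D_i\dot B_i,\qquad \dot\Psi_i(0)=\dot c_i.$$

The right-hand sides are the components of $(L_0\oplus\mathrm{id}_{\mathbb R^k})\circ d\Phi$. On the left, the map $U\mapsto(U',U(0))$ from $V_n$ to $V_{n-1}\oplus\mathbb R$ has determinant $\pm(n-1)!$. Hence

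$$\bigl((n-1)!\bigr)^k\det d\Psi=\pm\det L_0\cdot\det d\Phi. \tag{7}$$

Substituting (6) into (7) and cancelling by (5), we obtain the proposition with

$$\kappa=\pm\bigl((n-1)!\bigr)^k\prod_{i,j}j^{m_{ij}}.\qquad ◇$$

**Proof of Theorem 1.** Let $w_1,\dots,w_k$ be pairwise distinct real numbers. By Lemma 3.2, the fiber of $\Phi$ over $(0,0,w)$ is identified with $S(w)$. By Proposition 4.1 and Lemma 2.1, the Jacobian at the point corresponding to $P$ is nonzero and has sign $\operatorname{sgn}(\kappa)\,\varepsilon(P)$. So $(0,0,w)$ is a regular value of $\Phi$, which is proper by Lemma 3.3. Therefore

$$\sum_{P\in S(w)}\varepsilon(P)=\operatorname{sgn}(\kappa)\,\deg\Phi,$$

and the right-hand side does not involve $w$. ◇

## 5. Conjugate branch points

The following extension is announced without proof in [IZ, Remark 1.9].

**Theorem 2.** *Let $\sigma$ be an involution of $\{1,\dots,k\}$ with $\Lambda_{\sigma(i)}=\Lambda_i$ for all $i$. Then $\sum_{P\in S(w)}\varepsilon(P)$ is the same for all tuples $w$ of pairwise distinct complex numbers satisfying $w_{\sigma(i)}=\overline{w_i}$.*

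**Proof.** The proof of Lemma 2.1 uses only that $P$ is real. Lemmas 3.2 and 3.3 and Proposition 4.1 hold, with the same proofs, for complex polynomials, complex $w$ and the complexified map $\Phi_{\mathbb C}:X_{\mathbb C}\to Y_{\mathbb C}$. This map intertwines the antilinear involutions

$$(P,Q_{ij})\mapsto\bigl(\overline P,\overline{Q_{\sigma(i)j}}\bigr),\qquad (A,B_i,c_i)\mapsto\bigl(\overline A,\overline{B_{\sigma(i)}},\overline{c_{\sigma(i)}}\bigr),$$

where the bar conjugates coefficients. It therefore restricts to a proper map $\Phi^\sigma:X^\sigma\to Y^\sigma$ between their fixed spaces, both of real dimension $kn$.

The point $(0,0,w)$ lies in $Y^\sigma$, so the first involution preserves $\Phi_{\mathbb C}^{-1}(0,0,w)$. A point of this fiber is determined by $P$, so it is fixed exactly when $P$ is real. Thus the fiber of $\Phi^\sigma$ over $(0,0,w)$ is identified with $S(w)$.

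Real bases of $X^\sigma$ and $Y^\sigma$ are complex bases of $X_{\mathbb C}$ and $Y_{\mathbb C}$. Hence $\det d\Phi^\sigma=\kappa'\rho(P)$ on all these fibers, for a single constant $\kappa'\neq0$. If every $S(w)$ is empty there is nothing to prove. Otherwise $\kappa'$ is real, and the sum equals $\operatorname{sgn}(\kappa')\deg\Phi^\sigma$. ◇

**Remark 5.1.** The same map gives the complex count. By the weighted Bézout theorem, the degree of $\Phi_{\mathbb C}$ is the product of the weights of the target coordinates divided by the product of those of the source coordinates. With the weights from Lemma 3.3, this is

$$\frac{(n-1)!\;n^k\prod_i(l_i-1)!}{n!\,\prod_{i,j}m_{ij}!}=n^{k-1}\prod_{i=1}^k\frac{(l_i-1)!}{\prod_j m_{ij}!},$$

which is the formula of Goulden and Jackson [GJ].
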